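\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\pmodulo}[1]{\;(\mathrm{mod}\;#1)}
\newcommand{\eps}{\varepsilon}

\title{A Simpler Proof of the Kumchev--Liu Theorem on Sums of a Prime and the Square of a Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Kumchev and Liu proved that if $H \ge X^{0.33}$, then almost every even $n \not\equiv 1 \pmodulo 3$ in $(X, X + H]$ has the form $p_1 + p_2^2$ with $p_1, p_2$ prime. We give a shorter proof, which needs no vector sieve, no singular series, no Bombieri--Vinogradov theorem and no numerical integration. With a stronger known result on primes in short intervals as input, the same proof reaches $H \ge X^{0.315}$.
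\end{abstract}

\subjclass[2020]{11P32, 11L20, 11N36.}

\maketitle

\section{Introduction}

Soon after Vinogradov's work on sums of three primes, Hua \cite{Hua} took up the equation $n = p_1 + p_2^2$. It is expected to be soluble in primes for every large $n$ in the set
\[
  \mathcal H_2 = \big\{ n \in \mathbb N : 2 \mid n, \; n \not\equiv 1 \pmodulo 3 \big\}.
\]
Write $E_2(X)$ for the number of $n \le X$ in $\mathcal H_2$ for which it is not. Hua showed that $E_2(X) \ll X(\log X)^{-A}$ for some $A > 0$, and Schwarz \cite{Sch} obtained this for every $A$. Liu and Zhan \cite{LZ} proved the local estimate
\begin{equation}\label{main}
  E_2(X + H) - E_2(X) \ll_A H(\log X)^{-A}
\end{equation}
for $X^{7/16 + \eps} \le H \le X$. Our subject is the following improvement, due to Kumchev and Liu \cite[Theorem 2]{KL}.

\begin{theorem}\label{thm1}
  For every fixed $A > 0$, the bound \eqref{main} is valid in the range $X^{0.33} \le H \le X$.
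\end{theorem}

The only earlier proof known to us is the one in \cite{KL}. It takes $p_2$ of size $N \approx X^{11/40}$ and applies the circle method to sieve weights, using exponential sum estimates from \cite{LZ}. Three parts of that proof can be removed.

First, the weights in \cite{KL} are combined by the vector sieve. This calls for a majorant and a minorant for each prime, and for good numerical values of four densities, two of which are found there by computer. We use instead an idea introduced by Grimmelt \cite{Gri} for Goldbach's problem: once one minorant has been replaced by a non-negative model, a second minorant can be inserted at no cost. Majorants are then unnecessary, and any positive densities will do.

Second, the Type I estimate in \cite{LZ, KL} stops just short of $N^{1/2}$. Products of two nearly equal primes therefore survive the sieve, and Kumchev and Liu remove them with a further sieve and the Bombieri--Vinogradov theorem. We show that shifting by short lattice vectors reduces the Type I sum to the same average of Weyl sums as the Type II sum. This gives a Type I range well beyond $N^{1/2}$ (Lemma \ref{typeI}), and it is the main new point. A single step of Buchstab's identity then provides a true minorant for $p_2$.

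Third, the singular series does not converge absolutely, and in \cite{KL} it has to be compared with a partial Euler product for almost all $n$. We never evaluate a major arc integral. Both primes are modelled by integers without small prime factors, in the manner of Cram\'er and Granville, and the model problem is solved for every $n \in \mathcal H_2$ by the fundamental lemma of the sieve.

No lemma of \cite{KL} or \cite{LZ} is assumed. Apart from textbook material, we quote two results, both of which are also behind the proof in \cite{KL}. They are Huxley's zero-density theorem and the minorant of Baker, Harman and Pintz \cite{BHP1} for the primes in an interval of length $X^{11/20 + \eps}$. Since the size of its density no longer matters, that minorant can be exchanged, as in \cite{Gri}, for the one available in intervals of length $X^{21/40 + \eps}$. This gives a little more.

\begin{theorem}\label{thm2}
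  For every fixed $A > 0$, the bound \eqref{main} is valid in the range $X^{0.315} \le H \le X$.
\end{theorem}

We do not revisit the other results of \cite{KL}, which concern an asymptotic formula in longer intervals and sums of three or four squares of primes.

\begin{notation}
  The letter $p$ denotes a prime, $\varpi$ is the indicator function of the primes, and $\Phi(m, z)$ is $1$ if $m$ has no prime factor less than $z$ and $0$ otherwise. We write $\phi$ for Euler's function, $\tau$ and $\tau_3$ for the divisor functions, $e(x) = e^{2\pi ix}$, and $\| x \|$ for the distance from $x$ to $\mathbb Z$. For a Dirichlet character $\chi$, we put $\delta_\chi = 1$ if $\chi$ is principal and $\delta_\chi = 0$ if not. The condition $m \sim N$ means $N < m \le 2N$. With $L$ and $B$ as in \eqref{par} below, $a \lll b$ means that $a \ll_C bL^{-C}$ for every fixed $C$. Implied constants may depend on $\theta$ and $B$. The constant $c$ may change from line to line, but it never depends on $B$.
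\end{notation}

\section{Outline of the method}

Fix $\theta \in (\frac 12, 1)$ and $B \ge 1$, and let $X$ be large. Until the last paragraph of the paper, we put
\begin{equation}\label{par}
  \begin{gathered}
    Y = X^\theta, \quad N = \tfrac 12Y^{1/2}, \quad h = N^{0.199}, \quad H = Nh, \\
    L = \log N, \quad P = \lceil L^B \rceil, \quad w = \exp \big( L^{1/2} \big), \quad z = N^{0.198}.
  \end{gathered}
\end{equation}
If $X < n \le X + H$ and $m \sim N$, then $n - m^2$ lies in $\mathbf I = [X - Y, X)$. For such $n$, let
\[
  R(n; f_1, f_2) = \sum_{m \sim N} f_1(n - m^2)f_2(m).
\]

\subsection{The sieve method}

Call $\theta$ \emph{admissible} if, for every fixed $C > 0$ and all large $X$, there are a function $\lambda : \mathbf I \cap \mathbb Z \to \mathbb R$ and a number $\sigma \asymp L^{-1}$ with the following properties:
\begin{itemize}
  \item[(i)] $\lambda \le \varpi$, and $\sum_{k \in \mathbf I} \lambda(k)^2 \ll YL^c$ with $c$ independent of $C$;
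  \item[(ii)] for all intervals $\mathbf J \subseteq \mathbf I$, all $q \le L^C$ and all $b \in \mathbb Z$,
  \[
    \sum_{\substack{k \in \mathbf J\\ k \equiv b \pmodulo q}} \lambda(k) = \mathbf 1_{(b, q) = 1} \frac {\sigma |\mathbf J|}{\phi(q)} + O_C \big( YL^{-C} \big).
  \]
\end{itemize}

\begin{lemma}\label{import}
  For every sufficiently small $\eps > 0$, the exponents $\frac {11}{20} + \eps$ and $\frac {21}{40} + \eps$ are admissible.
\end{lemma}

This lemma is quoted. For $\frac {11}{20}$, the function $\lambda$ is the lower bound weight of Baker, Harman and Pintz \cite[\S4]{BHP1}; see also \cite[Chapter 10]{Har}. The case $\frac {21}{40}$, which is used only for Theorem \ref{thm2}, is Harman's extension of \cite{BHP2} to progressions; see \cite[Theorem 10.8]{Har} and, for the formulation as a minorant, \cite[Lemma 5.1]{Gri}. Property (ii) is usually stated with characters. The two forms are equivalent, because these weights vanish on integers with a prime factor up to $L^C$.

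From now on, $\theta$ is admissible, and $\lambda$ and $\sigma$ correspond to $C = 10B$. For the second prime we use
\[
  \rho(m) = \Phi(m, z)g(m), \qquad g(m) = 1 - \sum_{\substack{p \mid m\\ z \le p \le \sqrt{2N}}} 1.
\]
A composite $m \sim N$ has a prime factor $p \le \sqrt{2N}$, so $\rho \le \varpi$ on $(N, 2N]$. Since $z^6 > 3N$, both $g$ and $\rho$ are bounded on $[1, 3N]$. The models for $\lambda$ and $\rho$ are $\sigma\nu$ and $\kappa\nu$, where
\[
  \nu(m) = V^{-1}\Phi(m, w), \qquad V = \prod_{p < w} \big( 1 - p^{-1} \big) \asymp L^{-1/2},
\]
and
\begin{equation}\label{kappa}
  \kappa(x) = \frac 1{\log z} \bigg( \omega(u) - \int_1^s \omega(u - t) \, \frac {dt}t \bigg), \qquad u = \frac {\log x}{\log z}, \quad s = \frac {\log \sqrt{2N}}{\log z}.
\end{equation}
Here $\omega$ is Buchstab's function: $u\omega(u) = 1$ for $1 \le u \le 2$, and $u\omega(u) = 1 + \int_1^{u - 1} \omega(t) \, dt$ for $u \ge 2$. We check in Lemma \ref{positive} that $\kappa > 0$. Hence $R(n; \varpi, \varpi) \ge R(n; \varpi, \rho)$ and $R(n; \varpi, \kappa\nu) \ge R(n; \lambda, \kappa\nu)$, which together give
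\begin{equation}\label{basic}
  R(n; \varpi, \varpi) \ge R(n; \sigma\nu, \kappa\nu) + R(n; \varpi, \rho - \kappa\nu) + R(n; \lambda - \sigma\nu, \kappa\nu).
\end{equation}
The first term on the right is large for all $n \in \mathcal H_2$, by the fundamental lemma. Our task is to show that the other two are usually small.

\begin{proposition}\label{prop}
  If $(f_1, f_2)$ is either $(\varpi, \rho - \kappa\nu)$ or $(\lambda - \sigma\nu, \kappa\nu)$, then
  \[
    \sum_{X < n \le X + H} |R(n; f_1, f_2)|^2 \ll HN^2L^cP^{-1/4}.
  \]
\end{proposition}

\subsection{The circle method}

We have $R(n; f_1, f_2) = \int_0^1 S_1(\alpha)S_2(\alpha)e(-\alpha n) \, d\alpha$, with
\[
  S_1(\alpha) = \sum_{k \in \mathbf I} f_1(k)e(\alpha k), \qquad S_2(\alpha) = \sum_{m \sim N} f_2(m)e \big( \alpha m^2 \big).
\]
Let $\Delta(x) = \max(0, 1 - |x|)$, so that $\widehat\Delta(x) = (\sin \pi x)^2/(\pi x)^2$. Let $Q(\mathbf m) = m_1^2 - m_2^2$. We measure a real function $f_2$ near the frequency $\alpha$ by the seminorm $\| f_2 \|_\alpha$, where
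\begin{equation}\label{norm}
  \begin{split}
    \| f_2 \|_\alpha^2 &= \int_{\mathbb R} |S_2(\alpha + \beta)|^2 \widehat\Delta(H\beta) \, d\beta \\
    &= \frac 1H \sum_{m_1, m_2 \sim N} f_2(m_1)f_2(m_2) \Delta \big( Q(\mathbf m)/H \big) e(\alpha Q(\mathbf m)).
  \end{split}
\end{equation}
The non-zero terms of this sum have $\mathbf m$ in the parallelogram
\[
  \Omega = \big\{ \mathbf x \in \mathbb R^2 : |x_1| \le 2N, \; |x_1 - x_2| \le h \big\}.
\]
In particular,
\begin{equation}\label{trivial}
  \| f_2 \|_\alpha^2 \ll N^{-1} \sum_{m \sim N} f_2(m)^2.
\end{equation}
The following device goes back to work on Goldbach's problem, such as \cite{PP}. We give it in a form close to \cite[Proposition 3.1]{MRT}.

\begin{lemma}\label{local}
  For any measurable set $\mathfrak B \subseteq \mathbb R/\mathbb Z$,
  \[
    \sum_{X < n \le X + H} \bigg| \int_{\mathfrak B} S_1(\alpha)S_2(\alpha)e(-\alpha n) \, d\alpha \bigg|^2 \ll H \sup_{\alpha \in \mathfrak B} \| f_2 \|_\alpha^2 \sum_{k \in \mathbf I} f_1(k)^2.
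  \]
\end{lemma}

\begin{proof}
  Insert the weight $\widehat\Delta((n - X)/(2H))$, extend the sum to $n \in \mathbb Z$, and write the square as an integral over $\alpha, \alpha' \in \mathfrak B$. By Poisson summation, the sum over $n$ is $O(H)$, and it vanishes unless $\| \alpha - \alpha' \| \le 1/(2H)$. The product of the four exponential sums is at most $|S_1(\alpha)S_2(\alpha')|^2 + |S_1(\alpha')S_2(\alpha)|^2$ in modulus. By symmetry, the total is
  \[
    \ll H \int_{\mathfrak B} |S_1(\alpha)|^2 \int_{|\beta| \le 1/(2H)} |S_2(\alpha + \beta)|^2 \, d\beta \, d\alpha.
  \]
  The inner integral is $O(\| f_2 \|_\alpha^2)$, and Parseval's identity finishes the proof.
\end{proof}

Let $\mathfrak M$ be the set of points $a/q + \beta \in \mathbb R/\mathbb Z$ with $q \le P$ and $|\beta| \le P/H$, and let $\mathfrak m$ be its complement. By Dirichlet's theorem, each $\alpha \in \mathfrak m$ has an approximation
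\begin{equation}\label{minor}
  |\alpha - a/q| \le q^{-2}, \qquad (a, q) = 1, \qquad P < q \le H/P.
\end{equation}

\section{Lemmas}

\subsection{Exponential sums}

Throughout this subsection, $\alpha \in \mathfrak m$. Put
\[
  W_K(r) = \sup_{\beta, \mathbf J} \bigg| \sum_{j \in \mathbf J} e \big( \alpha rj^2 + \beta j \big) \bigg|,
\]
where $\beta$ runs over $\mathbb R$ and $\mathbf J$ over the intervals of length at most $K$. Both the Type I and the Type II estimate come from the next lemma.

\begin{lemma}\label{weyl}
  If $P \le K \le h/P$, then
  \[
    \frac KH \sum_{\substack{\mathbf v \in \mathbb Z^2 \cap K^{-1}\Omega\\ v_1v_2 \ne 0}} \tau(|v_1|)\tau(|v_2|) W_K(Q(\mathbf v)) \ll L^cP^{-1/4}.
  \]
\end{lemma}

\begin{proof}
  The sum of $\tau(|v_1|)^4 + \tau(|v_2|)^4$ over these vectors is $O(HK^{-2}L^c)$. By Cauchy's inequality, it suffices to prove that
  \begin{equation}\label{weyl2}
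    \sum_{\mathbf v} W_K(Q(\mathbf v))^2 \ll HL^cP^{-1/2}.
  \end{equation}
  The $O(N/K)$ vectors with $Q(\mathbf v) = 0$ contribute $O(NK) = O(H/P)$. Any other value $r$ of $Q(\mathbf v)$ satisfies $|r| \le 5H/K^2$ and is taken at most $2\tau(|r|)$ times. Weyl differencing gives
  \[
    W_K(r)^2 \ll K + \sum_{1 \le d \le K} \min \big( K, \| 2\alpha rd \|^{-1} \big).
  \]
  On putting $l = 2|r|d$, we see that the remaining vectors contribute
  \begin{equation}\label{weyl3}
    \ll HL/K + \sum_{l \le 10H/K} \tau_3(l) \min \big( K, \| \alpha l \|^{-1} \big).
  \end{equation}
  By \eqref{minor} and the usual division into blocks of length $q$,
  \[
    \sum_{l \le 10H/K} \min \big( K, \| \alpha l \|^{-1} \big) \ll \Big( \frac H{Kq} + 1 \Big)(K + qL) \ll HL/P.
  \]
  Hence, by Cauchy's inequality, the sum in \eqref{weyl3} is $\ll (HL^c/K)^{1/2}(KHL/P)^{1/2}$. This proves \eqref{weyl2}.
\end{proof}

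\begin{lemma}[Type I]\label{typeI}
  Let $M \le H^{1/2}/P$, let $a_d \ll 1$ be real, and let $\psi$ be a real function with $\psi \ll 1$ and $\psi' \ll N^{-1}$ on $[N, 2N]$. If
  \[
    f(m) = \psi(m) \sum_{d \mid m, \; d \le M} a_d,
  \]
  then $\| f \|_\alpha^2 \ll L^cP^{-1/4}$.
\end{lemma}

\begin{proof}
  Let $G(\mathbf x) = \psi(x_1)\psi(x_2)\Delta(Q(\mathbf x)/H)$ on $(N, 2N]^2$, and $G = 0$ elsewhere. This function is bounded and supported in $\Omega$, and its total variation along any line is $O(1)$. By \eqref{norm},
  \[
    \| f \|_\alpha^2 \ll \frac 1H \sum_{d_1, d_2 \le M} |\Sigma(d_1\mathbb Z \times d_2\mathbb Z)|, \qquad \Sigma(\Gamma) = \sum_{\mathbf m \in \Gamma} G(\mathbf m)e(\alpha Q(\mathbf m)).
  \]

  Fix $\Gamma = d_1\mathbb Z \times d_2\mathbb Z$, and let $Z$ be the number of non-zero points of $\Gamma$ in $P^{-1}\Omega$. The area of $P^{-1}\Omega$ is $8H/P^2 > 4d_1d_2$, so $Z \ge 1$ by Minkowski's theorem. We can cover $2\Omega$ by $16P^2$ translates of $(2P)^{-1}\Omega$, and the difference of two points in the same translate lies in $P^{-1}\Omega$. Therefore
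  \[
    |\Gamma \cap 2\Omega| \le 16P^2(Z + 1) \ll P^2Z.
  \]
  Let $\mathbf v$ be one of the $Z$ points. Since $\Gamma$ is invariant under translation by $\mathbf v$,
  \[
    \Sigma(\Gamma) = \frac 1P \sum_{\mathbf m \in \Gamma \cap 2\Omega} \; \sum_{j = 1}^P G(\mathbf m + j\mathbf v) e(\alpha Q(\mathbf m + j\mathbf v)).
  \]
  The coefficient of $j^2$ in $Q(\mathbf m + j\mathbf v)$ is $Q(\mathbf v)$, so the inner sum is $O(W_P(Q(\mathbf v)))$ by partial summation. Thus $\Sigma(\Gamma) \ll PZ \, W_P(Q(\mathbf v))$. Averaging over the $Z$ choices of $\mathbf v$ yields
  \[
    \Sigma(\Gamma) \ll P \sum_{\mathbf 0 \ne \mathbf v \in \Gamma \cap P^{-1}\Omega} W_P(Q(\mathbf v)).
  \]

  Now sum over $d_1$ and $d_2$. A vector with $v_1v_2 \ne 0$ lies in at most $\tau(|v_1|)\tau(|v_2|)$ of the lattices, so these vectors are covered by Lemma \ref{weyl} with $K = P$. The other vectors are $(\pm l, 0)$ and $(0, \pm l)$ with $1 \le l \le h/P$, and each lies in at most $M\tau(l)$ of the lattices. As $W_P \ll P$, their contribution to $\| f \|_\alpha^2$ is $\ll PMhL/H \ll P^{-1}$.
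\end{proof}

The next estimate is a variant of \cite[Lemma 3.2]{LZ}. Keeping the factor $\Phi(v, k)$ in the statement spares us a separation of variables.

\begin{lemma}[Type II]\label{typeII}
  Let $P \le K \le h/P$, and let $a_k, b_v \ll 1$ be real. If
  \[
    f(m) = \sum_{kv = m, \; K \le k < 2K} a_kb_v\Phi(v, k),
  \]
  then $\| f \|_\alpha^2 \ll L^cP^{-1/4}$.
\end{lemma}

\begin{proof}
  Write $f = \sum_k a_kf^{(k)}$, where $f^{(k)}(kv) = b_v\Phi(v, k)$ and $f^{(k)}$ vanishes off the multiples of $k$. The triangle inequality, Cauchy's inequality and \eqref{norm} give
  \[
    \| f \|_\alpha^2 \ll K \sum_{K \le k < 2K} \| f^{(k)} \|_\alpha^2 \ll \frac KH \sum_{\mathbf v \in \mathbb N^2 \cap K^{-1}\Omega} \bigg| \sum_k \Delta \big( k^2Q(\mathbf v)/H \big) e \big( \alpha k^2Q(\mathbf v) \big) \bigg|.
  \]
  In the inner sum, $K \le k < 2K$, $kv_1 \sim N$, $kv_2 \sim N$, and $k$ does not exceed the least prime factor of $v_1v_2$. These conditions define an interval, on which the weight is monotonic. The inner sum is therefore $O(W_K(Q(\mathbf v)))$, and Lemma \ref{weyl} applies.
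\end{proof}

\subsection{Sieve estimates}

Let $D = N^{1/100}$. We use the fundamental lemma \cite[Lemma 6.3]{IK} in the following form. There are real numbers $\xi_d^\pm$, of modulus at most $1$ and supported on the squarefree $d \le D$ with all prime factors below $w$, such that
\[
  \sum_{d \mid m} \xi_d^- \le \Phi(m, w) \le \sum_{d \mid m} \xi_d^+
\]
for all $m \ge 1$, and
\[
  \sum_d \xi_d^\pm \frac {\ell(d)}d = \Big( 1 + O \big( e^{-\sqrt L/100} \big) \Big) \prod_{p < w} \Big( 1 - \frac {\ell(p)}p \Big)
\]
for every multiplicative $\ell$ with $0 \le \ell(p) \le \min(3, p - 1)$. Put $\nu^\pm(m) = V^{-1}\sum_{d \mid m} \xi_d^\pm$.

\begin{lemma}\label{rough}
  The function $\nu$ has the following properties.
  \begin{itemize}
    \item[(a)] If $\mathbf J \subset (0, \infty)$ is an interval with $|\mathbf J| \ge N^{1/10}$, and $q \le P$, then
    \[
      \sum_{\substack{k \in \mathbf J\\ k \equiv b \pmodulo q}} \nu(k) - \mathbf 1_{(b, q) = 1} \frac {|\mathbf J|}{\phi(q)} \lll |\mathbf J|.
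    \]
    \item[(b)] If $f$ is bounded, then $\| f \cdot (\nu^+ - \nu) \|_\alpha \lll 1$ uniformly in $\alpha \in \mathbb R$.
    \item[(c)] If $n \in \mathcal H_2 \cap (X, X + H]$, then $R(n; \nu, \nu) \gg NV$.
  \end{itemize}
\end{lemma}

\begin{proof}
  (a) If $(b, q) > 1$, the sum vanishes, since $q < w$. Otherwise apply the fundamental lemma with $\ell(p) = \mathbf 1_{p \nmid q}$. The remainder terms total $O(D/V)$.

  (b) Taking $\ell = 1$ gives $\sum_{m \sim N} (\nu^+(m) - \nu(m)) \le \sum_{m \sim N} (\nu^+(m) - \nu^-(m)) \lll N$. Since $0 \le \nu^+ - \nu \le \tau/V$, Cauchy's inequality shows that $\sum_{m \sim N} (\nu^+(m) - \nu(m))^2 \lll N$ as well. Now use \eqref{trivial}.

  (c) Sift the values $m(n - m^2)$, with $\ell(d)$ the number of roots of this polynomial modulo $d$. Always $\ell(p) \le 3$, and $\ell(2) = \ell(3) = 1$ because $n \in \mathcal H_2$. The main term is $\gg NV^3$ and the remainder terms total $O(D^2)$. Divide by $V^2$.
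\end{proof}

\begin{lemma}\label{positive}
  For $N \le x \le 3N$, we have $\kappa(x) \asymp L^{-1}$ and $\kappa'(x) \ll N^{-1}$.
\end{lemma}

\begin{proof}
  On $[2, 3]$, the concave function $u\omega(u) = 1 + \log(u - 1)$ is at least $u/2$ (check the endpoints) and at most $4u/7$ (take the tangent at $u = \frac {11}4$ and use $\log \frac 74 < \frac 47$). For $u \ge 3$,
  \[
    u\omega(u) = 1 + \log 2 + \int_2^{u - 1} \omega(t) \, dt.
  \]
  By induction, $\frac 12 \le \omega(u) \le \frac 47$ for all $u \ge 2$. The same identity then gives $u\omega(u) \ge \frac u2 + \log 2 - \frac 12$ for $u \ge 3$. In \eqref{kappa}, we have $5 < u < 5.06$ and $s < 2.53$, so
  \[
    \frac 47 \ge \kappa(x)\log z \ge \frac 12 + \frac {\log 2 - 1/2}{5.06} - \frac 47 \log 2.53 > 0.538 - 0.531 > 0.
  \]
  The bound for $\kappa'$ holds because $\omega'$ is bounded on $(2, 6)$.
\end{proof}

\subsection{The minorant in almost all short intervals}

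Let $\chi$ be a character of modulus $q \le P$, and let $2 \le U \le N$. We need two facts about the zeros $\beta + i\gamma$ of its $L$-function with $|\gamma| \le U$:
\begin{equation}\label{zeros}
  \beta \le 1 - L^{-4/5}, \qquad \#\{ \text{zeros with } \beta \ge \beta_0 \} \ll_\eps (qU)^{(12/5 + \eps)(1 - \beta_0)}L^c \quad (\tfrac 12 \le \beta_0 \le 1).
\end{equation}
The first follows from the Vinogradov--Korobov zero-free region and Siegel's theorem (see \cite[Chapter VIII]{Pra} for a region that suffices). The second is Huxley's density theorem \cite{Hux}, combined with \cite[Theorem 12.1]{Mon}. The next proof is the classical zero-density argument for primes in almost all short intervals, applied to products of primes; compare Ramachandra \cite{Ram}.

\begin{lemma}\label{short}
  Let $T = N^{0.81}$ and $\mathbf J_y = (y, ye^{1/T}]$. If $\chi$ has modulus $q \le P$, then
  \[
    \int_N^{2N} \bigg| \sum_{m \in \mathbf J_y} \rho(m)\chi(m) - \delta_\chi \int_{\mathbf J_y} \kappa(x) \, dx \bigg| \, \frac {dy}y \lll \frac NT.
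  \]
\end{lemma}

\begin{proof}
  Let $\mu$ be the measure with mass $\chi(p)$ at each prime $p \ge z$, and let $\mu'$ be its restriction to $[z, \sqrt{2N}]$. With $*$ denoting multiplicative convolution, the measure
  \begin{equation}\label{conv}
    \sum_{k = 1}^5 \frac 1{k!} \big( \mu^{*k} - \mu' * \mu^{*k} \big)
  \end{equation}
  has mass $\rho(m)\chi(m)$ at each $m \in (N, 3N]$, unless $p^2 \mid m$ for some $p \ge z$. There are $O(N/z)$ such exceptions, each of bounded mass, and they change the integral by $O(N/(zT))$.

  If $\mu$ is replaced throughout by the measure $\delta_\chi \, dx/\log x$ on $[z, \infty)$, then \eqref{conv} becomes $\delta_\chi\kappa(x) \, dx$ on $(N, 3N]$. To see this, substitute $x = z^u$ and use the formula $\omega = \sum_{k \ge 1} \eta_k/k!$, where $\eta_k$ is the $k$-fold additive convolution of $u^{-1}\mathbf 1_{u \ge 1}$. (That formula follows from the relation $u\eta_k(u) = k\int_0^{u - 1} \eta_{k - 1}(t) \, dt$ for $k \ge 2$.)

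  Split each factor dyadically. The difference between the two versions of \eqref{conv} is then, on $(N, 3N]$, a combination of $O(L^6)$ measures $\Xi$ with transforms
  \begin{gather*}
    \widehat\Xi(t) = \int x^{-it} \, d\Xi(x) = \prod_{j = 1}^k F_j(t) - \prod_{j = 1}^k F_j^0(t), \\
    F_j(t) = \sum_{p \in \mathbf I_j} \chi(p)p^{-it}, \qquad F_j^0(t) = \delta_\chi \int_{\mathbf I_j} \frac {x^{-it} \, dx}{\log x} \ll \frac {M_j}{1 + |t|}.
  \end{gather*}
  Here $k \le 6$, each $\mathbf I_j$ is a subinterval of $[M_j, 2M_j]$, $M_j \ge z$, and $M_1 \cdots M_k \asymp N$. By Plancherel's theorem in the variable $\log y$,
  \[
    \int_0^\infty |\Xi(\mathbf J_y)|^2 \, \frac {dy}y \ll \int_{\mathbb R} |\widehat\Xi(t)|^2 \min \big( T^{-2}, t^{-2} \big) \, dt.
  \]
  Let $T_1 = N^{0.82}$. The mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK} bounds the integral of $|\widehat\Xi|^2$ over $U \le |t| \le 2U$ by $O((U + N)N)$. The range $|t| > T_1$ therefore contributes $O(N^2/T_1^2)$. By Cauchy's inequality, it remains to show that
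  \begin{equation}\label{goal}
    \int_{-T_1}^{T_1} |\widehat\Xi(t)|^2 \, dt \lll N^2.
  \end{equation}

  Let $|t| \le T_1$ and write $F_j = F_j^0 + M_jr_j$. The explicit formula for $\chi(m)m^{-it}$, truncated at height about $2T_1$ (as in \cite[Chapters 17 and 19]{Dav}), and partial summation give
  \begin{equation}\label{explicit}
    r_j(t) \ll L^cM_j^{-1/2} + \sum_{\beta + i\gamma} \frac {M_j^{\beta - 1}}{1 + |\gamma - t|}.
  \end{equation}
  The sum is over the zeros with $\beta \ge \frac 12$ and $|\gamma| \le 4T_1$. The first term absorbs the zeros with $\beta < \frac 12$, the prime powers and the truncation error. Since $\sum (1 + |\gamma - t|)^{-1} \ll L^2$, the zero-free region in \eqref{zeros} shows that $r_j(t) \lll 1$. Expanding the product, we find that
  \[
    N^{-1}\widehat\Xi(t) \ll |r_1(t) \cdots r_k(t)| + (1 + |t|)^{-1} \max_j |r_j(t)|,
  \]
  and the last term is acceptable in \eqref{goal}. Now multiply the $k$ bounds \eqref{explicit}, and in each resulting term replace every $\beta$ by the largest one present. This gives
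  \[
    r_1(t) \cdots r_k(t) \ll L^c \bigg( N^{-1/2} + \sum_{\beta + i\gamma} \frac {N^{\beta - 1}}{1 + |\gamma - t|} \bigg).
  \]
  Finally, $0.82 \cdot \frac {12}5 < 1.97$, so Cauchy's inequality and \eqref{zeros} yield
  \[
    \int_{-T_1}^{T_1} |r_1 \cdots r_k|^2 \, dt \ll L^c \bigg( \frac {T_1}N + \sum_{\beta + i\gamma} N^{2\beta - 2} \bigg) \ll L^c \exp \big( -0.03L^{1/5} \big).
  \]
  This proves \eqref{goal}.
\end{proof}

\section{Proof of Proposition \ref{prop}}

\subsection{The minor arcs}

We first show that
\begin{equation}\label{minorbound}
  \| \rho \|_\alpha^2 + \| \kappa\nu \|_\alpha^2 \ll L^cP^{-1/4} \qquad (\alpha \in \mathfrak m).
\end{equation}
Sorting integers by their least prime factor, and noting that $g(pv) = g(v)$ for $p < z$, we have
\[
  \rho(m) = Vg(m)\nu(m) - \sum_{pv = m, \; w \le p < z} g(v)\Phi(v, p).
\]
As $P \le w$ and $z \le h/P$, the last sum splits into $O(L)$ functions covered by Lemma \ref{typeII}. In $Vg\nu$ and in $\kappa\nu$, Lemma \ref{rough}(b) lets us replace $\nu$ by $\nu^+$. Lemma \ref{typeI} then applies to $V\kappa\nu^+$, with $\psi = \kappa$ and $M = D$. Since $D < z$, we also have $Vg(m)\nu^+(m) = \sum_{d \mid m} a_d$, where $|a_d| \le 1$ and $a_d$ is supported on
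\[
  d \le D\sqrt{2N} \le H^{1/2}/P.
\]
So Lemma \ref{typeI} applies to this function too, and \eqref{minorbound} follows.

\subsection{The first pair}

Let $f_1 = \varpi$ and $f_2 = \rho - \kappa\nu$. By Lemma \ref{local} and \eqref{minorbound}, it suffices to prove that $\| f_2 \|_\alpha \lll 1$ when $\alpha = a/q + \beta$, $q \le P$ and $|\beta| \le P/H$.

The function $\kappa$ varies by $O(1/T)$ on $\mathbf J_y$. Lemma \ref{rough}(a) therefore allows us to replace $\delta_\chi \int_{\mathbf J_y} \kappa$ in Lemma \ref{short} by $\sum_{m \in \mathbf J_y} \kappa(m)\nu(m)\chi(m)$. Moreover, $f_2$ is bounded and supported on integers coprime to $q$. On those integers, $e(am^2/q)$ is a linear combination of the characters modulo $q$ with coefficients of modulus at most $1$. Hence $b(m) = f_2(m)e(am^2/q)\mathbf 1_{m \sim N}$ satisfies
\begin{equation}\label{bshort}
  \int_0^\infty \bigg| \sum_{m \in \mathbf J_y} b(m) \bigg| \, \frac {dy}y \lll \frac NT;
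\end{equation}
the intervals $\mathbf J_y$ that contain $N$ or $2N$ contribute only $O(N/T^2)$.

For $m_2 \sim N$ and $x > 0$, put $G(x) = e(\beta x^2)\Delta((x^2 - m_2^2)/H)$. This function vanishes for $|x - m_2| > h$ and has Lipschitz constant $O(P/h)$. The set of $y$ with $m \in \mathbf J_y$ has measure $1/T$ with respect to $dy/y$, and it lies within $O(N/T)$ of $m$. Replacing $G(m)$ by the mean of $G$ over this set, we get
\[
  \sum_m b(m)G(m) \ll T \int_{|y - m_2| \le h} \bigg| \sum_{m \in \mathbf J_y} b(m) \bigg| \, \frac {dy}y + \frac {PN}T.
\]
Sum this over $m_2$ and use \eqref{norm} and \eqref{bshort}. Since $hT = N^{1.009}$, we obtain
\[
  \| f_2 \|_\alpha^2 \ll \frac TN \int_0^\infty \bigg| \sum_{m \in \mathbf J_y} b(m) \bigg| \, \frac {dy}y + \frac {PN}{hT} \lll 1.
\]

\subsection{The second pair}

Let $f_1 = \lambda - \sigma\nu$, so that $\sum_{k \in \mathbf I} f_1(k)^2 \ll N^2L^c$. Lemma \ref{local} and \eqref{minorbound} dispose of the integral over $\mathfrak m$. In the integral over $\mathfrak M$, Lemmas \ref{local} and \ref{rough}(b) let us take $f_2 = \kappa\nu^+$ in place of $\kappa\nu$. It is then enough to show that
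\begin{equation}\label{majorbound}
  \int_{\mathfrak M} |S_1(\alpha)S_2(\alpha)| \, d\alpha \ll NL^cP^{-1/2}.
\end{equation}

Let $\alpha = a/q + \beta$ as before. By (ii) and Lemma \ref{rough}(a), the sum of $f_1$ over a residue class modulo $q$ in any subinterval of $\mathbf I$ is $O(YP^{-10})$. Partial summation gives
\begin{equation}\label{S1}
  S_1(\alpha) \ll YP^{-9}(1 + Y|\beta|).
\end{equation}
In $S_2$, open the sum defining $\nu^+$ and write $m = d(b + qj)$, where $d \le D$ and $1 \le b \le q$. The factor $e(am^2/q)$ does not depend on $j$. The derivative of $\beta m^2$ with respect to $j$ is monotonic and has order of magnitude $|\beta|dqN \le DP^2/h = o(1)$. By the Kusmin--Landau inequality \cite[Theorem 2.1]{GK} and partial summation, the sum over $j$ is $O((|\beta|dqN)^{-1})$. Together with the trivial bound, this shows that
\begin{equation}\label{S2}
  S_2(\alpha) \ll L^2 \min \big( N, (N|\beta|)^{-1} \big).
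\end{equation}

The part of $\mathfrak M$ with $|\beta| \le P^3/Y$ has measure $O(P^5/Y)$. By \eqref{S1} and \eqref{S2}, it contributes $O(NL^2/P)$ to \eqref{majorbound}. On the rest of $\mathfrak M$, \eqref{S2} gives
\[
  \int |S_2(\alpha)|^2 \, d\alpha \ll P^2 \cdot L^4N^{-2} \cdot YP^{-3} \ll L^4/P.
\]
Cauchy's inequality and Parseval's identity for $S_1$ now give \eqref{majorbound}. \qed

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

Suppose that $n \in \mathcal H_2 \cap (X, X + H]$ is not of the form $p_1 + p_2^2$. Then the left side of \eqref{basic} is zero. By Lemmas \ref{rough}(c) and \ref{positive}, the first term on the right is $\gg NVL^{-2} \gg NL^{-3}$. One of the other two terms therefore has modulus $\gg NL^{-3}$. By Proposition \ref{prop}, the number of such $n$ is $O(HL^cP^{-1/4})$, which is $O(HL^{-A})$ once $B$ is large in terms of $A$. This proves \eqref{main} for the particular length
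\[
  H_0(X) = N^{1.199} \asymp X^{0.5995\,\theta}.
\]

By Lemma \ref{import}, we may take $\theta \le 0.5504$ using the first exponent, or $\theta \le 0.5254$ using the second. Then $0.5995\,\theta$ is less than $0.33$ or $0.315$, respectively. Now let $H$ be any number in the range of the corresponding theorem. We can cover $(X, X + H]$ by consecutive intervals $(X', X' + H_0(X')]$, with $X \le X' \le 2X$, whose total length is $O(H)$. Adding the bounds for these intervals gives \eqref{main}. \qed

\end{document}
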